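\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\II}{\mathcal I}
\newcommand{\mm}{\mathfrak m}
\newcommand{\hh}{\mathfrak h}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fA}{\mathfrak A}
\newcommand{\so}{\mathsf s}
\newcommand{\ta}{\mathsf t}
\newcommand{\br}[2]{\llbracket #1,#2\rrbracket}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Int}{Int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}

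\begin{document}

\title{Generalised complex structures near symplectic leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper extends Bailey's local classification of generalised complex
structures from points to whole symplectic leaves. Germs along an
arbitrary embedded leaf are shown to correspond to bundles of
holomorphic Poisson germs with a connection whose curvature has
holomorphic Hamiltonians.

Near a compact leaf with finite fundamental group, every generalised
complex structure is then built from a principal bundle with compact
structure group and a single holomorphic Poisson germ with a moment
map. No condition on the transverse singularity is needed. Along any
compact leaf, the germs with semisimple isotropy are classified by a
bundle of Lie algebras and one cohomology class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

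This paper describes generalised complex manifolds in a neighbourhood
of a symplectic leaf. Generalised complex structures, which are due to
Hitchin \cite{Hi} and Gualtieri \cite{Gu}, have an underlying real
Poisson structure, and hence a singular foliation by symplectic leaves.
Near a point they are well understood. Gualtieri treated regular
points, and Abouzaid and Boyarchenko \cite{AB} split off the symplectic
factor at an arbitrary point. Bailey \cite{Ba13} proved that the
remaining factor is equivalent to a holomorphic Poisson structure, and
Bailey and Gualtieri \cite{BG17} showed that its germ is unique up to
isomorphism.

Less is known around larger submanifolds. Bailey, Cavalcanti and van
der Leer Dur\'an give a normal form around transversals to the leaves
\cite{BCL1}, and criteria for submanifolds of the complex locus to have
holomorphic Poisson neighbourhoods \cite{BCL2}. Regular symplectic
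foliations are considered in \cite{Ba14}. Heuer and Jotz Lean \cite{HJ}
describe the linear generalised complex structures on vector bundles by
complex Lie algebroids. Over a point these are the holomorphic
Lie--Poisson structures, which are the first order approximations of
Bailey's models.

For real Poisson manifolds, Vorobjev \cite{Vo} describes a
neighbourhood of a leaf by coupling data, and Crainic and M\u arcu\c t
\cite{CM} prove a normal form theorem. The latter requires an isotropy
Lie algebra of compact type. The isotropy of a generalised complex
structure is a complex Lie algebra, so this requirement is met only in
the abelian case.

Bailey's theorem does not by itself give a holomorphic object along a
leaf. The complex structure that it provides is not canonical, since it
is moved by the Hamiltonian flows of smooth functions. This paper shows
that the choices can nevertheless be made coherently along the whole
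leaf, in an essentially unique way, and derives normal forms from this.

\subsection*{Holomorphic couplings}

Let $S$ be a manifold. A \textbf{family of complex germs} over $S$ is a
germ along $S$ of a manifold $N\supseteq S$, with a retraction
$p\colon N\to S$ and a smoothly varying complex structure on the fibres
of $p$. Write $\OO$ for the sheaf on $S$ of germs of smooth functions
on $N$ that are holomorphic on the fibres, and $\mm\subseteq\OO$ for
the ideal of those vanishing on $S$. There are local coordinates
$(y^a,z^j)$ with $y^a$ coordinates on $S$ and $z^j\in\mm$. A
\textbf{connection} assigns to each vector field $v$ on $S$,
$C^\infty(S)$-linearly, an operator $\nabla_v$ on $\OO$, such that
locally
\[
 \nabla_{\partial_{y^a}}=\partial_{y^a}+\sum_jW_a^j\partial_{z^j},
 \qquad W_a^j\in\mm .
\]
It extends to an operator $d_\nabla$ on $\Omega^\bullet(S,\OO)$.

\begin{mydef}\label{def_coupling}
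A \textbf{holomorphic coupling} over $S$ consists of a family of
complex germs, a fibrewise holomorphic Poisson structure $\sigma$
vanishing on $S$, a connection $\nabla$ and a form
$F\in\Omega^2(S,\mm)$, such that for all $f,g\in\OO$
\begin{equation}\label{eq_structure}
 d_\nabla\{f,g\}=\{d_\nabla f,g\}+\{f,d_\nabla g\},\qquad
 d_\nabla^2f=\{F,f\},\qquad d_\nabla F=0 .
\end{equation}
Its \textbf{shift} by $\lambda\in\Omega^1(S,\mm)$ is the coupling
\[
 \bigl(\sigma,\ \nabla+\{\lambda,\cdot\},\
 F+d_\nabla\lambda+\tfrac12\{\lambda,\lambda\}\bigr).
\]
Two couplings are \textbf{equivalent} if an isomorphism of families
over $\id_S$ carries one to a shift of the other.
\end{mydef}

Let $\omega$ be a symplectic form on $S$. Put $V=\ker dp$ and
$X_f=\{f,\cdot\}$, and regard $\nabla_v$ as a complex vector field
modulo $V^{0,1}$. Let $L(\omega,\sigma,\nabla,F)$ be the subbundle of
$T_\C N\oplus T^*_\C N$ spanned by $V^{0,1}$ and the sections
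\begin{equation}\label{eq_sections}
 e_f=X_f+df-d_\nabla f,\qquad e_v=\nabla_v+\iota_v(i\omega+F).
\end{equation}
This is a generalised complex structure near $S$, with leaf
$(S,\omega)$. The first main result states that there are no others.
The leaf need not be compact.

\begin{thm}\label{main1}
Let $(S,\omega)$ be a connected symplectic manifold. The assignment
$(\sigma,\nabla,F)\mapsto L(\omega,\sigma,\nabla,F)$ induces a
bijection from equivalence classes of holomorphic couplings over $S$ to
isomorphism classes of germs of generalised complex structures along
the embedded leaf $(S,\omega)$.
\end{thm}

Here isomorphisms are composed of $B$-field transformations and
diffeomorphisms restricting to the identity on $S$; see Section
\ref{sec_leaf}. When $S$ is a point, surjectivity is Bailey's theorem,
which is an input of the proof. Injectivity is then the theorem of
\cite{BG17}, which is recovered.

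\subsection*{Compact leaves with finite fundamental group}

Let $(X,\sigma)$ be a holomorphic Poisson germ at a point $0$ with
$\sigma(0)=0$. Let a compact Lie group $G$ act on it by Poisson
biholomorphisms. A \textbf{moment map} is a $G$-equivariant real linear
map $\mu$ from $\fg$ to the holomorphic germs vanishing at $0$, such
that $\xi\in\fg$ acts on functions by $\{\mu_\xi,\cdot\}$. Given a
principal $G$-bundle $P\to S$ and a principal connection with curvature
$R$, the associated family $P\times_GX$ with its induced connection and
$F=\mu_R$ is a holomorphic coupling. After \cite{St}, it is called a
\textbf{minimal coupling}.

\begin{thm}\label{main2}
Let $S$ be a compact symplectic leaf with finite fundamental group in a
generalised complex manifold. Then a neighbourhood of $S$ is isomorphic
to a neighbourhood of $S$ in a minimal coupling $P\times_GX$. One can
take $P$ connected and the action of $G$ on $X$ linear.
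\end{thm}

The germ $(X,\sigma)$ is arbitrary here; it need not be linearisable or
finitely determined. One consequence is a splitting theorem: a
generically symplectic structure is a product near every compact simply
connected leaf with nilpotent isotropy (Corollary \ref{cor_product}).

\subsection*{Semisimple isotropy and the linear model}

For any coupling, $\fA=\mm/\mm^2$ is a locally trivial bundle of
complex Lie algebras. Its fibre $\hh$ is the \textbf{isotropy} of the
leaf. Conversely, let $\fA$ be such a bundle with $\hh$ semisimple.
Choose a connection $\nabla$ compatible with the bracket, and write its
curvature as $\ad R$. Then $\fA^*$, with the fibrewise Lie--Poisson
structure $\sigma_{\rm lin}$ and with $F=R$, is a coupling, called the
\textbf{linear model}. Let $\CC\subseteq\mm$ be its sheaf of Casimir
functions. On $\Omega^\bullet(S,\CC)$ the operator $d_\nabla$ is a
differential that does not depend on $\nabla$. Its cohomology is
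written $H^\bullet(S,\CC)$.

\begin{thm}\label{main3}
Let $(S,\omega)$ be compact and connected, and let $\hh$ be a complex
semisimple Lie algebra. The assignment
\[
 (\fA,c)\longmapsto L(\omega,\sigma_{\rm lin},\nabla,R+c)
\]
induces a bijection from isomorphism classes of pairs $(\fA,[c])$, with
$\fA$ a bundle with fibre $\hh$ and $[c]\in H^2(S,\CC)$, to isomorphism
classes of generalised complex germs along $(S,\omega)$ with isotropy
$\hh$. In particular, a germ is isomorphic to its linear model if and
only if $[c]=0$. This holds as soon as every homogeneous component of
$c$ is exact.
\end{thm}

By contrast, smooth real Poisson structures whose isotropy is
semisimple of real rank at least two need not be linearisable even at a
point \cite{We}.

\subsection*{Methodology}

The complex structures in Bailey's theorem are viewed as Lie
subalgebroids of the $i$-eigenbundle. Proposition \ref{prop_param}
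parametrises these subalgebroids, in smooth families, by unconstrained
maps to $\C^k$. They can therefore be glued along the leaf with cut-off
functions. The use of holomorphic symplectic realisations to compare
such complex structures comes from \cite{BG16,BGZ}.

Theorem \ref{main2} is proved by a Newton iteration in the style of
Conn \cite{Co} and Zung \cite{Zu}. As in \cite{CM}, the linearised
equations are solved on a principal bundle with vanishing cohomology in
low degrees. Formal results for singular foliations near simply
connected leaves are in \cite{LR}.

\subsection*{Outline of the paper}

Section \ref{sec_bg} collects background. Section \ref{sec_coupling}
characterises the structures defined by holomorphic couplings. Sections
\ref{sec_gauges}, \ref{sec_finite} and \ref{sec_ss} prove Theorems
\ref{main1}, \ref{main2} and \ref{main3}, respectively.

\subsection*{Prerequisites and notation}

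The basic theory of generalised complex structures is in \cite{Gu}. All
objects on $N$ are germs along $S$, and neighbourhoods are shrunk
without comment. Differential forms are complex unless stated
otherwise. For a bivector $\sigma$, put
$\sigma^\sharp\xi=\sigma(\xi,\cdot)$ and $\{f,g\}=\sigma(df,dg)$.

\section{Background}\label{sec_bg}

This section fixes conventions and records a Moser argument for complex
two-forms, Bailey's theorem, and the Dolbeault lemma in families.

\subsection{Complex Dirac structures and flows}

The bundle $\TT_\C N=T_\C N\oplus T^*_\C N$ has the projection $\pr$ to
$T_\C N$, the pairing $\langle X+\xi,Y+\eta\rangle=\xi(Y)+\eta(X)$ and
the bracket
\[
 \br{X+\xi}{Y+\eta}=[X,Y]+\mathcal L_X\eta-\iota_Yd\xi .
\]
A two-form $\beta$ acts by $e^\beta(X+\xi)=X+\xi+\iota_X\beta$, and
\begin{equation}\label{eq_gauge}
 \br{e^\beta a}{e^\beta b}=e^\beta\br ab+\iota_{\pr b}\iota_{\pr a}d\beta .
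\end{equation}
A complex Dirac structure is an involutive maximal isotropic subbundle
$L$. It is a generalised complex structure if $L\cap\bar L=0$. The
pullback by a map $f$ is $f^!L=\{X+f^*\xi\mid df(X)+\xi\in L\}$. A
holomorphic Poisson manifold $(X,\sigma)$ carries the generalised
complex structure
\[
 L_\sigma=T^{0,1}X\oplus\{\sigma^\sharp\xi+\xi\mid\xi\in(T^{1,0}X)^*\}.
\]

\begin{lemma}\label{lem_flow}
Let $e_t=X_t+\xi_t$ be a smooth family of sections of $\TT_\C N$ with
$X_t$ real. Let $\varphi_t$ be the flow of $X_t$, and put
$\gamma_t=\int_0^t\varphi_\tau^*d\xi_\tau\,d\tau$.
\begin{enumerate}
\item Let $K_t$ be a smooth family of subbundles such that
$\dot a_t+\br{e_t}{a_t}\in\Gamma(K_t)$ for all smooth families
$a_t\in\Gamma(K_t)$. Then $\varphi_t^!K_t=e^{\gamma_t}K_0$.
\item Let $L$ be a complex Dirac structure and $\kappa$ a one-form. If
$e_t-\kappa\in\Gamma(e^{t\,d\kappa}L)$ for all $t$, then
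$\varphi_1^!\,e^{d\kappa}L=e^{\gamma_1}L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $\Phi_t=e^{-\gamma_t}\varphi_t^*$ satisfy
$\frac{d}{dt}\Phi_ta_t=\Phi_t(\dot a_t+\br{e_t}{a_t})$. Hence
$\Phi_tK_t$ is constant in (1). For (2), apply (1) to
$K_t=e^{t\,d\kappa}L$. This is spanned by the sections
$a_t=e^{t\,d\kappa}a$ with $a\in\Gamma(L)$, for which
$\dot a_t=-\br\kappa{a_t}$.
\end{proof}

In all applications $e_t$ vanishes on the submanifold along which germs
are taken. The flow then exists near it for $0\le t\le1$ and fixes it
pointwise.

\subsection{Germs along a leaf}\label{sec_leaf}

A maximal isotropic subspace $L_x$ is determined by $E=\pr L_x$ and a
two-form $\varepsilon$ on $E$. By \cite{Gu}, it satisfies
$L_x\cap\bar L_x=0$ if and only if
\begin{equation}\label{eq_criterion}
 E+\bar E=T_{\C,x}N\quad\text{and}\quad
 \operatorname{Im}\varepsilon\text{ is non-degenerate on the real part of }E\cap\bar E .
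\end{equation}
This real part is the tangent space to the symplectic leaf. The
pullback of $L$ to a leaf $S$ is thus the graph of a form $B+i\omega$
with $\omega$ symplectic. If the bracket is twisted by a closed real
three-form, this form restricts to $\pm dB$ on $S$. It is therefore
exact near $S$ when $S$ is embedded. After a transformation by a real
two-form, the twist and $B$ both vanish.

This normalisation is part of the meaning of a \textbf{generalised
complex germ along $(S,\omega)$}. Two such germs $L,L'$ are
\textbf{isomorphic} if $\varphi^!L'=e^bL$ for a diffeomorphism germ
$\varphi$ with $\varphi|_S=\id$ and a closed real two-form $b$.

Let $\mathcal Z$ be the space of germs of closed \emph{complex}
two-forms whose pullback to $S$ vanishes. Note that $b\in\mathcal Z$.
The next lemma is a version of the Moser argument in \cite{BCL1}.

\begin{lemma}\label{lem_moser}
If $L$ is a generalised complex germ along $(S,\omega)$ and
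$\beta\in\mathcal Z$, then $e^\beta L$ is a generalised complex germ
along $(S,\omega)$ isomorphic to $L$.
\end{lemma}

\begin{proof}
By the relative Poincar\'e lemma, $\beta=d\kappa$ with $\kappa$
vanishing at the points of $S$. Condition \eqref{eq_criterion} at these
points is unaffected by $t\beta$. Hence each $L_t=e^{t\,d\kappa}L$ is a
generalised complex germ along $(S,\omega)$, and $\TT_\C N$ is the
direct sum of the real bundles $L_t$ and $TN\oplus T^*N$. There is thus
a unique real section $e_t$ with $e_t-\kappa\in\Gamma(L_t)$, and it
vanishes on $S$. Apply Lemma \ref{lem_flow}(2); the form $\gamma_1$ is
real.
\end{proof}

The local theory is used in the following form. The symplectic factor
and the $B$-field are both included in $\beta$.

\begin{thm}[\cite{AB,Ba13}]\label{thm_bailey}
Let $L$ be a generalised complex germ along $S$. Every point of $S$ has
a neighbourhood $U$ in $N$ on which $L=e^\beta\pi^!L_\sigma$. Here
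$\beta$ is a closed two-form, $\sigma$ is a holomorphic Poisson
structure on a neighbourhood $X$ of $0\in\C^k$ with $\sigma(0)=0$, and
$\pi\colon U\to X$ is a submersion with $\pi^{-1}(0)=S\cap U$.
\end{thm}

\subsection{Families of complex germs}

Nirenberg's complex Frobenius theorem \cite{Ni} contains the
Newlander--Nirenberg theorem with smooth parameters. It provides the
coordinates $(y,z)$ on a family of complex germs. Applied to the total
space, it also provides local fibrewise holomorphic frames for a
complex vector bundle with a flat $V^{0,1}$-connection.

\begin{lemma}\label{lem_family}
Let $p\colon N\to S$ be a family of complex germs.
\begin{enumerate}
\item It is isomorphic to the germ of the complex vector bundle $V|_S$
along its zero section, by a map inducing the identity on $V|_S$.
\item The Dolbeault complex of germs along $S$ with values in a bundle
with a flat $V^{0,1}$-connection is exact in positive degrees.
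Primitives can be chosen to vanish on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Local coordinates give fibrewise holomorphic maps $N\to V|_S$ that
vanish on $S$ and have the identity as vertical derivative there. Glue
them by a partition of unity on $S$ to obtain (1).

In (2), local primitives exist by the Dolbeault--Grothendieck lemma
with parameters. Subtracting a form whose coefficients depend only on
$y$ makes them vanish on $S$. They can be glued in the same way, since
$\bar\partial$ is $C^\infty(S)$-linear.
\end{proof}

\section{Holomorphic couplings and generalised complex structures}
\label{sec_coupling}

This section shows that a generalised complex germ comes from a
holomorphic coupling as soon as it contains the antiholomorphic
vertical bundle of a family. The computation is the holomorphic
counterpart of the one in \cite{Vo}.

\begin{prop}\label{prop_coupling}
Fix a family of complex germs over $(S,\omega)$. Then
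$(\sigma,\nabla,F)\mapsto L(\omega,\sigma,\nabla,F)$ is a bijection
from the holomorphic couplings on this family to the generalised
complex germs $L$ along $(S,\omega)$ with $V^{0,1}\subseteq L$. The
shift by $\lambda$ corresponds to $L\mapsto e^{d\lambda}L$, where
$\lambda$ is seen as a one-form on $N$.
\end{prop}

\begin{proof}
Assume that $V^{0,1}\subseteq L$. Then $L/V^{0,1}$ is maximal isotropic
in the bundle with local frame $\partial_y,\partial_z,dy,dz$. Along $S$
one has $\pr L=T_\C S\oplus V^{0,1}$. An element of $L/V^{0,1}$ over
$S$ that lies in the span of $\partial_z,dy$ therefore has no vector
part. It then annihilates $T_\C S$, and so it is zero. Hence near $S$
the bundle $L/V^{0,1}$ is a graph over the span of $\partial_y,dz$. By
isotropy it has a frame
\begin{equation}\label{eq_frame}
 \partial_{y^a}+\sum_jW_a^j\partial_{z^j}+\sum_b(i\omega+F)_{ab}\,dy^b,
 \qquad
 \sum_l\sigma^{jl}\partial_{z^l}+dz^j-\sum_aW_a^j\,dy^a,
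\end{equation}
with $F$ and $\sigma$ skew-symmetric.

The brackets of $\partial_{\bar z^l}$ with these sections lie both in
$L$ and in the span of $\partial_z,dy$, so they vanish. Thus
$W,F,\sigma$ have coefficients in $\OO$. They vanish on $S$, by the
description of $\pr L$ and since $L$ pulls back to the graph of
$i\omega$. The frame \eqref{eq_frame} consists of sections of the form
\eqref{eq_sections}, and these do not depend on coordinates. So
$(\sigma,\nabla,F)$ is globally defined.

Conversely, any such triple defines a maximal isotropic subbundle that
satisfies \eqref{eq_criterion} along $S$ and is preserved by brackets
with $\Gamma(V^{0,1})$. It is involutive if and only if the
skew-symmetric tensor $\mathcal T(a,b,c)=\langle\br ab,c\rangle$
vanishes on the sections \eqref{eq_sections}. On three sections $e_f$
this tensor is the Jacobiator of $\sigma$, up to sign. The other values
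are
\begin{align*}
 \mathcal T(e_v,e_f,e_g)&=\nabla_v\{f,g\}-\{\nabla_vf,g\}-\{f,\nabla_vg\},\\
 \mathcal T(e_u,e_v,e_f)&=(d_\nabla^2f)(u,v)-\{F(u,v),f\},\\
 \mathcal T(e_u,e_v,e_w)&=(d_\nabla F)(u,v,w),
\end{align*}
the last two by \eqref{eq_gauge}. This gives \eqref{eq_structure}.

Finally, with $\nabla'=\nabla+\{\lambda,\cdot\}$,
\begin{align*}
 e^{d\lambda}e_f&=X_f+df-d_{\nabla'}f,\\
 e^{d\lambda}(e_v+e_{\lambda(v)})&=\nabla'_v+
 \iota_v\bigl(i\omega+F+d_\nabla\lambda+\tfrac12\{\lambda,\lambda\}\bigr).
\end{align*}
This proves the last claim.
\end{proof}

\section{Holomorphic gauges along a leaf}\label{sec_gauges}

Let $L$ be a generalised complex germ along $(S,\omega)$, where $S$ has
codimension $2k$. Let $p\colon N\to S$ be a smooth retraction and
$V=\ker dp$. This section equips the fibres of $p$ with complex
structures adapted to $L$.

\begin{mydef}
A \textbf{$p$-gauge} is an involutive subbundle $\ell\subseteq L$ that
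$\pr$ maps isomorphically onto a subbundle $V^{0,1}\subseteq V_\C$ with
$V_\C=V^{0,1}\oplus\overline{V^{0,1}}$.
\end{mydef}

A $p$-gauge makes $N$ a family of complex germs.

Let $U,\pi,\beta$ be as in Theorem \ref{thm_bailey}, and put
$S_U=S\cap U$. Then $(p,\pi)$ identifies the germ of $N$ along $S_U$
with that of $S_U\times X$, and $e^{-\beta}L=T_\C S_U\oplus L_\sigma$.
At $0\in X$ the anchor of $L_\sigma$ has image $T^{0,1}_0X$ and kernel
$(T_0^{1,0}X)^*$. Hence the $p$-gauges over an open set
$O\subseteq S_U$ correspond to the smooth families, indexed by
$y\in O$, of germs at $0$ of involutive subbundles
\begin{equation}\label{eq_local_gauge}
 \ell_y=\{w+\sigma^\sharp\phi_y(w)+\phi_y(w)\mid w\in T^{0,1}X\}
 \subseteq L_\sigma,
 \qquad\phi_y\colon T^{0,1}X\to(T^{1,0}X)^* .
\end{equation}
The choice $\phi=0$ shows that $p$-gauges exist locally. Involutivity
is a non-linear differential equation for $\phi$, so local solutions
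cannot be glued directly.

\subsection{A parametrisation of the gauges}

On $Z=X\times\C^k$ with coordinates $(z,\zeta)$, let $\so$ be the
projection to $X$, and let $\varphi_t$ be the flow of the holomorphic
vector field $Y=\sum\zeta_j\sigma^{jl}\partial_{z^l}$. Near the origin
$o\in Z$ put
\[
 \ta=\so\circ\varphi_1,\qquad
 \Omega=\int_0^1\varphi_t^*\Bigl(\sum_jd\zeta_j\wedge dz^j\Bigr)dt .
\]
This is the usual symplectic realisation, presented as in \cite{FM}.
The section $Y+\bar Y+\sum\zeta_jdz^j$ lies in $\so^!L_\sigma$, so
Lemma \ref{lem_flow} gives
\begin{equation}\label{eq_dual_pair}
 \ta^!L_\sigma=e^\Omega\so^!L_\sigma .
\end{equation}

Since $Y$ vanishes to second order at $o$, one has $d_o\so=d_o\ta$, and
$\Omega$ is a holomorphic symplectic form near $o$. By
\eqref{eq_dual_pair}, every $v\in\ker d\so\cap T^{1,0}Z$ satisfies
\begin{equation}\label{eq_kernel}
 \iota_v\Omega=\ta^*\xi,\qquad d\ta(v)=\sigma^\sharp\xi
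\end{equation}
for a $(1,0)$-covector $\xi$, and $v\mapsto\xi$ is a bijection.

Let $g\colon(X,0)\to(Z,o)$ be any \emph{smooth} section of $\ta$. Then
$\so\circ g$ is a local diffeomorphism. Pulling back
\eqref{eq_dual_pair} by $g$ gives
$L_\sigma=e^{g^*\Omega}(\so\circ g)^!L_\sigma$. Therefore
\[
 \ell(g)=\{w+\iota_wg^*\Omega\mid w\in T_\C X,\ d(\so\circ g)(w)\in T^{0,1}X\}
\]
is an involutive subbundle of the form \eqref{eq_local_gauge}. In the
coordinates $(\ta,\zeta)$ on $Z$, the section $g$ is just a smooth map
$(X,0)\to(\C^k,0)$. The zero map is a holomorphic section, and so
$\ell(0)=T^{0,1}X$.

\begin{prop}\label{prop_param}
Every smooth family $(\ell_y)_{y\in O}$ of involutive subbundles
\eqref{eq_local_gauge} is of the form $\ell_y=\ell(g_y)$ for a smooth
family $(g_y)_{y\in O}$ of sections of $\ta$ through $o$.
\end{prop}

\begin{proof}
The subbundles
\[
 \{v+\ta^*\xi\mid d\ta(v)+\xi\in\ell_y\}
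 \quad\text{and}\quad
 \{v+\iota_v\Omega\mid d\so(v)\in T^{0,1}X\}
\]
of $\TT_\C Z$ are involutive. To compute their intersection, split
$v=v'+v''$ into its $(1,0)$- and $(0,1)$-parts. By \eqref{eq_kernel},
$v+\iota_v\Omega$ lies in both if and only if $v'=\psi_y(v'')$, where
$\psi_y(v'')$ is the vector in $\ker d\so\cap T^{1,0}Z$ corresponding
to $\xi=\phi_y(d\ta(v''))$. The intersection is thus a smooth
involutive subbundle, and it projects isomorphically onto the
involutive distribution
\[
 D_y=\{v''+\psi_y(v'')\mid v''\in T^{0,1}Z\}.
\]

Let $K=\ker d_o\so=\ker d_o\ta$. At $o$, the map $\psi_y$ takes values
in $K^{1,0}$ and vanishes on $K^{0,1}$. It follows that
$D_y\cap\bar D_y=0$ at $o$. So $D_y$ is the $(0,1)$-bundle of a complex
structure $J_y$ near $o$, which agrees with the standard one on $K$.
Let $I_y$ be the complex structure on $X$ with $(0,1)$-bundle
$\pr\ell_y$. Since $d\ta(D_y)=\pr\ell_y$, the map
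$\ta\colon(Z,J_y)\to(X,I_y)$ is a holomorphic submersion.

Locally in $y$, the Newlander--Nirenberg theorem with parameters gives
smooth families of $J_y$-holomorphic maps $f_y\colon(Z,o)\to(\C^k,0)$
with $d_of_y|_K=d\zeta|_K$. These conditions are affine, so a partition
of unity on $O$ gives one such family for all $y\in O$. By the implicit
function theorem, $f_y^{-1}(0)$ is the image of a holomorphic section
$g_y\colon(X,I_y)\to(Z,J_y)$ of $\ta$, depending smoothly on $y$.

Let $w\in\pr\ell_y$. Then $v=dg_y(w)\in D_y$. Hence
$d\so(v)\in T^{0,1}X$, and $\iota_v\Omega=\ta^*\xi$ with
$w+\xi\in\ell_y$. Moreover $\iota_wg_y^*\Omega=g_y^*\ta^*\xi=\xi$. Thus
$\ell_y\subseteq\ell(g_y)$, and both have rank $k$.
\end{proof}

\begin{prop}\label{prop_gauge}
There exists a $p$-gauge over all of $S$. Any two $p$-gauges are joined
by a smooth path of $p$-gauges.
\end{prop}

\begin{proof}
The claim to be shown is that a $p$-gauge given near a closed set
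$C\subseteq S$ agrees near $C$ with a global one.

Let $\ell$ be defined over an open set $O\supseteq C$, and let $S_U$ be
as above. Over $O\cap S_U$ write $\ell_y=\ell(g_y)$ by Proposition
\ref{prop_param}. Choose $\chi\in C^\infty(S)$ with support in $O$ and
equal to $1$ on an open set $O'\supseteq C$. Then
$y\mapsto\ell(\chi(y)g_y)$, extended by $\ell(0)$, is a $p$-gauge over
$S_U$. It agrees with $\ell$ over $O'\cap S_U$, so together they define
a $p$-gauge over $O'\cup S_U$.

Now cover $S$ by a locally finite sequence of compact sets, each
contained in some $S_U$, and add them to $C$ one at a time. This proves
the claim, and $C=\emptyset$ gives existence.

The argument uses only the local form $e^\beta\pi^!L_\sigma$. It thus
applies to the pullback of $L$ to $N\times\R$, with the retraction onto
$S\times\R$. The gauges there are the smooth paths of $p$-gauges. Take
$C=S\times\{0,1\}$.
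\end{proof}

\subsection{Existence of the coupling}

The following proposition, together with Lemma \ref{lem_moser} and
Propositions \ref{prop_coupling} and \ref{prop_gauge}, proves the
surjectivity in Theorem \ref{main1}.

\begin{prop}\label{prop_straighten}
Let $\ell$ be a $p$-gauge and $V^{0,1}=\pr\ell$. There is a one-form
$\kappa$ vanishing on $S$ such that $\ell=e^{d\kappa}V^{0,1}$. In
particular $d\kappa\in\mathcal Z$ and $V^{0,1}\subseteq e^{-d\kappa}L$.
\end{prop}

\begin{proof}
Since $\ell$ is isotropic, $\ell=e^{\beta}V^{0,1}$ for some two-form
$\beta$. Let $\II$ be the differential ideal generated by the
annihilator $(V^{0,1})^\circ$, that is, locally by $dy$ and $dz$. By
\eqref{eq_gauge}, the involutivity of $\ell$ means that
$d\beta\in\II^2$.

The complexes $\Omega^\bullet/\II$ and $\II/\II^2$ are Dolbeault
complexes, the second with values in $(V^{0,1})^\circ$ and with degrees
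shifted by one. Lemma \ref{lem_family}(2) first gives a one-form
$\kappa_1$ with $\beta-d\kappa_1\in\II$. It then gives a one-form
$\kappa_2\in\II$ with $\beta-d\kappa_1-d\kappa_2\in\II^2$. Both can be
chosen to vanish on $S$. A two-form in $\II^2$ has zero contraction
with $V^{0,1}$, so $\kappa=\kappa_1+\kappa_2$ is as required.
\end{proof}

\subsection{Uniqueness of the coupling; end of the proof of Theorem
\ref{main1}}

Equivalent couplings define isomorphic germs, by Proposition
\ref{prop_coupling} and Lemma \ref{lem_moser}. Conversely, let $L$ and
$L'$ be defined by couplings on families $p\colon N\to S$ and
$p'\colon N'\to S$, and assume that
\begin{equation}\label{eq_iso}
 \varphi^!L'=e^\beta L,\qquad\varphi|_S=\id,\qquad\beta\in\mathcal Z .
\end{equation}
By Lemma \ref{lem_flow}, a family of sections of $L$ that have real
vector part and vanish on $S$ generates a pair of this kind from $L$ to
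itself. The first two steps below compose $(\varphi,\beta)$ with such
pairs.

\smallskip
\emph{Step 1: one may assume $p'\circ\varphi=p$.}
Join $p_0=p$ to $p_1=p'\circ\varphi$ by a path $p_t$ of retraction
germs. For example, embed $S$ in a Euclidean space and project the
straight path back to $S$.

By \eqref{eq_criterion}, the elements of $L$ with real vector part form
a real vector bundle, and along $S$ its anchor has image $TS$. So
$dp_t\circ\pr$ maps this bundle onto $p_t^*TS$ near $S$. Applying a
smooth right inverse to $-\dot p_t$ gives sections that vanish on $S$.
Their flow $\psi_t$ satisfies $p_t\circ\psi_t=p_0$.

\smallskip
\emph{Step 2: one may assume in addition that
$\varphi^!(V')^{0,1}=e^\beta V^{0,1}$.}
Both $\ell_0=V^{0,1}$ and $\ell_1=e^{-\beta}\varphi^!(V')^{0,1}$ are
now $p$-gauges of $L$. Join them by a path $\ell_t$, using Proposition
\ref{prop_gauge}. Let $L^V\subseteq L$ be the involutive subbundle of
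elements with vertical vector part. The bracket defines a flat
connection on $L^V/\ell_t$ along $\ell_t\cong\pr\ell_t$.

Differentiating the involutivity of $\ell_t$ shows that
$\dot\ell_t\in\operatorname{Hom}(\ell_t,L^V/\ell_t)$ is a closed
$(0,1)$-form. Lemma \ref{lem_family}(2), applied over $S\times\R$,
gives a smooth family of sections $[e_t]$ of $L^V/\ell_t$, vanishing on
$S$, with
\[
 \dot\ell_t(a)=\br a{e_t}\bmod\ell_t
 \qquad\text{for all }a\in\Gamma(\ell_t).
\]
Since $V_\C=V\oplus\pr\ell_t$ as real bundles, there is a unique
representative $e_t$ with real vector part. It vanishes on $S$, and its
flow preserves $p$. Lemma \ref{lem_flow}(1) applies to $K_t=\ell_t$ and
gives the required pair.

\smallskip
\emph{Step 3: reduction to a shift.}
Now $\varphi$ is an isomorphism of families, so assume that it is the
identity. The closed form $\beta$ has zero contraction with $V^{0,1}$.
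It is therefore a form in $dy,dz$ with coefficients in $\OO$. The
radial homotopy given by Lemma \ref{lem_family}(1) yields
$\beta=d\kappa$, where
$\kappa=\sum\kappa_ady^a+\sum\kappa_jdz^j$ has coefficients in $\mm$.

Each $e^{t\,d\kappa}L$ contains $V^{0,1}$, and so comes from a coupling
$(\sigma_t,\nabla^t,F_t)$. Put
\[
 Y_t=-\sigma_t^\sharp(\kappa|_V),\qquad
 \lambda_t(v)=\kappa(\nabla^t_v),\qquad
 e_t=Y_t+\bar Y_t+\lambda_t .
\]
Then $\lambda_t\in\Omega^1(S,\mm)$, and
$e_t-\kappa\in\Gamma(e^{t\,d\kappa}L)$ by \eqref{eq_frame}. The flow
$\psi_t$ of $Y_t+\bar Y_t$ consists of automorphisms of the family.
Lemma \ref{lem_flow}(2) gives
\[
 \psi_1^!L'=e^{d\lambda}L,\qquad
 \lambda=\int_0^1\psi_t^*\lambda_t\,dt\in\Omega^1(S,\mm).
\]
By Proposition \ref{prop_coupling}, the two couplings are equivalent.
\qed

\section{Compact leaves with finite fundamental group}\label{sec_finite}

This section proves Theorem \ref{main2}. The coupling is pulled back to
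a suitable principal bundle, where it is trivialised equivariantly.

\subsection{The principal bundle}

\begin{lemma}\label{lem_bundle}
Let $S$ be compact and connected with finite fundamental group, and let
$P_0\to S$ be a principal bundle with compact structure group. Then
there is a morphism of principal bundles $P\to P_0$ over $S$ such that
$P$ is connected, has compact structure group, and satisfies
$H^1(P,\R)=H^2(P,\R)=0$.
\end{lemma}

\begin{proof}
Among the connected reductions of $P_0$ to closed subgroups, choose
one, $P_1$, whose group $G_1$ has least dimension. Give $P_1$ an
invariant metric. Harmonic one-forms are invariant under the identity
component $G_1^0$, and so take constant values on fundamental vector
fields. A harmonic form for which all these values vanish descends to
the finite cover $P_1/G_1^0$ of $S$. It is then exact, and hence zero.

Integration of harmonic forms maps $P_1$ to a torus of dimension
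$b_1(P_1)$, equivariantly for an affine action of $G_1$. By the
previous paragraph this action is transitive. A component of a fibre is
therefore a reduction to a group of dimension $\dim G_1-b_1(P_1)$. Thus
$b_1(P_1)=0$.

Let $m$ be the order of the torsion subgroup of $H^2(P_1,\Z)$. Consider
the $G_1$-invariant lattice $\Lambda=mH^2(P_1,\Z)$ and the torus
$T=\operatorname{Hom}(\Lambda,U(1))$. Let $P\to P_1$ be the $T$-bundle
for which the line bundle of each character $\chi\in\Lambda$ has Chern
class $\chi$. The transgression $H^1(T,\R)\to H^2(P_1,\R)$ is
bijective, so the Serre spectral sequence gives
$H^1(P,\R)=H^2(P,\R)=0$.

Give $P\to P_1$ a connection with harmonic curvature. It is unique up
to isomorphism because $b_1(P_1)=0$. Hence each $g\in G_1$ lifts to a
diffeomorphism of $P$ that preserves the horizontal distribution and is
equivariant for the automorphism of $T$ induced by $g$. The lift is
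unique up to $T$. These lifts form a closed group $G$ of isometries of
a suitable metric on $P$, which is an extension of $G_1$ by $T$. It
acts freely and transitively on the fibres of $P\to S$.
\end{proof}

\subsection{Equivariant trivialisation}

On a trivial family $P\times\C^k$, write connections as $d+W$, where
$W$ is a one-form on $P$ with values in holomorphic vector fields. The
last two equations in \eqref{eq_structure} become
\begin{equation}\label{eq_MC}
 dW+\tfrac12[W,W]=X_F,\qquad dF+W\wedge F=0 ,
\end{equation}
where in $W\wedge F$ the vector fields act on the coefficients of $F$.

\begin{prop}\label{prop_newton}
Let a compact Lie group $G$ act linearly on $\C^k$, and on a compact
connected manifold $P$ with $H^1(P,\R)=H^2(P,\R)=0$. Let
$(\sigma,d+W,F)$ be a $G$-invariant holomorphic coupling on
$P\times\C^k$ such that the coefficients of $W$ and $F$ lie in $\mm^2$.
Then an equivariant automorphism of the family, followed by an
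invariant shift, turns it into $(\sigma_\infty,d,0)$, where
$\sigma_\infty$ does not depend on the point of $P$.
\end{prop}

\begin{proof}
Hodge theory for an invariant metric gives an equivariant
pseudodifferential operator $h$ of order $-1$ with $dh+hd=\id$ on one-
and two-forms. It is applied to Taylor series in $z$ coefficientwise.

\smallskip
\emph{Norms.} Let $D_a$ be the covariant derivatives along finitely
many vector fields spanning $TP$. For a form $u$ on $P$, an integer
$m\ge0$ and $\tau>0$, put
\[
 [u]_j=\sum_{a_1,\dots,a_j}\sup|D_{a_1}\cdots D_{a_j}u|,\qquad
 |u|_{m,\tau}=\sum_{j=0}^m\frac{\tau^j}{j!}[u]_j .
\]
This norm is equivalent to the $C^m$-norm. It is submultiplicative when
one factor is a function, and submultiplicative up to a dimensional
constant in general.

The operator $h$ is bounded from $C^j$ to $C^{j,1/2}$. So
$[hu]_0\le C_0[u]_0$, and by interpolation
$[hu]_j\le\frac12[u]_j+C_j[u]_0$ for $j\ge1$. Thus for each $m$ and all
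sufficiently small $\tau$,
\begin{equation}\label{eq_h}
 |hu|_{m,\tau}\le(C_0+1)|u|_{m,\tau}.
\end{equation}

For $u=\sum u_\alpha z^\alpha$ put
$\|u\|_r=\sum|u_\alpha|_{m,\tau}r^{|\alpha|}$, and sum over the
components for tensors. Then
\begin{equation}\label{eq_cauchy}
 \|\partial_{z^j}u\|_{r-\delta}\le\delta^{-1}\|u\|_r,\qquad
 \|u\circ(\id+\eta)\|_{r}\le\|u\|_{r+\delta}
 \quad\text{if }\|\eta\|_r\le\delta .
\end{equation}

\smallskip
\emph{One step.} Assume \eqref{eq_h}. Let $0<3\delta<r\le1$ and
$\|\sigma\|_r\le M$, and put $\epsilon=\|W\|_r+\|F\|_r$. Below, $C$
denotes constants that depend only on $M$, $C_0$ and the dimensions. In
particular they are independent of $m$.

Shift by $\lambda=-hF$. By \eqref{eq_MC}, the result is
\[
 \tilde W=W+X_\lambda,\qquad
 \tilde F=-h(W\wedge F)+W\wedge\lambda+\tfrac12\{\lambda,\lambda\}.
\]
Using \eqref{eq_MC} also for the shifted coupling gives
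\[
 \|\tilde W\|_{r-\delta}\le C\delta^{-1}\epsilon,\qquad
 \|\tilde F\|_{r-\delta}\le C\delta^{-2}\epsilon^2,\qquad
 \|d\tilde W\|_{r-2\delta}\le C\delta^{-3}\epsilon^2 .
\]

Next put $\xi=h\tilde W$, and take $z'=z-\xi$ as new fibre coordinates.
The new connection coefficients are
\[
 (d+\tilde W)z'=\tilde W-d\xi-\tilde W(\xi)=h\,d\tilde W-\tilde W(\xi).
\]
As functions of $z$, they have norm at most $C\delta^{-3}\epsilon^2$ at
radius $r-2\delta$.

If $\delta^{-2}\epsilon$ is small, then
$\|\xi\|_{r-\delta}\le\delta/2$. By \eqref{eq_cauchy}, the map
$\eta\mapsto\xi\circ(\id+\eta)$ is then a contraction of the ball
$\|\eta\|_{r-3\delta}\le\delta$. Its fixed point gives the inverse
change of coordinates $z=z'+\eta(z')$, with
$\|\eta\|_{r-3\delta}\le C\delta^{-1}\epsilon$. In the coordinates $z'$
and at radius $r-3\delta$, the new coupling therefore satisfies
\begin{equation}\label{eq_step}
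 \epsilon'\le C\delta^{-3}\epsilon^2,\qquad
 \|\sigma'\|_{r-3\delta}\le(1+C\delta^{-2}\epsilon)\|\sigma\|_r .
\end{equation}
The objects $\lambda,\xi,\eta,W',F'$ are invariant, and their
coefficients lie in $\mm^2$.

\smallskip
\emph{Convergence.} Replace each coefficient $u(z)$ of $\sigma$, $W$
and $F$ by $t^{-1}u(tz)$. This is a dilation, followed by
multiplication of $\sigma$ by $t$ and of $F$ by $t^{-1}$. It does not
affect the statement. As $t\to0$, the tensor $\sigma$ stays bounded,
while $W$ and $F$ tend to zero.

So there is an $M$ with the following property. For any $\epsilon_*>0$,
a small $t$ makes the norms of the data at radius $1$ finite for all
$m$, and gives $\|\sigma\|_1\le M/4$ and $\epsilon\le\epsilon_*/2$ for
$m=0$. For each $m$, a small $\tau$ then ensures \eqref{eq_h},
$\|\sigma\|_1\le M/2$ and $\epsilon\le\epsilon_*$.

Iterate the step with $\delta_n=2^{-n-3}$, $r_0=1$ and
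$r_{n+1}=r_n-3\delta_n>1/4$. If $\epsilon_*$ is small, independently of
$m$, then \eqref{eq_step} gives by induction
\[
 \epsilon_n\le16^{-n}\epsilon_*,\qquad\|\sigma_n\|_{r_n}\le M .
\]
The $n$-th coupling is obtained from the initial one by pulling back by
$\Psi_n$ and shifting by $\Lambda_n$, where $\Psi_0=\id$, $\Lambda_0=0$
and
\[
 \Psi_{n+1}=\Psi_n\circ(\id+\eta_n),\qquad
 \Lambda_{n+1}=(\Lambda_n+\lambda_n)\circ(\id+\eta_n).
\]
By \eqref{eq_cauchy}, both sequences are bounded at the radii $r_n$,
and consecutive terms differ by at most $C\delta_n^{-2}\epsilon_n$. So
they converge at radius $1/4$.

The iteration itself does not depend on $m$ or $\tau$. Hence the
convergence holds in every $C^m$ on the same polydisc, and the limits
$\Psi$ and $\Lambda$ are smooth, fibrewise holomorphic and invariant.
The map $\Psi$ is tangent to the identity along $z=0$. The limit
coupling has $W=0$ and $F=0$, and the first equation in
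\eqref{eq_structure} shows that $\sigma_\infty$ is constant on $P$.
\end{proof}

\subsection{The moment map; proof of Theorem \ref{main2}}

By Theorem \ref{main1}, it suffices to show that a holomorphic coupling
$(\sigma,\nabla,F)$ over $S$ is equivalent to a minimal one.

The connection induced on $\fA=\mm/\mm^2$ preserves the bracket. Its
curvature is $\ad F_1$, where $F_1=F\bmod\mm^2$. By the Ambrose--Singer
theorem, its restricted holonomy lies in the connected Lie subgroup
$\Int(\hh)\subseteq\operatorname{Aut}(\hh)$ with Lie algebra $\ad\hh$.
Since $\pi_1(S)$ is finite, $\Int(\hh)$ and the full holonomy generate
a Lie group with finitely many components and identity component
$\Int(\hh)$. The frame bundle and its connection reduce to this group.

Reduce the bundle further to a maximal compact subgroup, and apply
Lemma \ref{lem_bundle}. This gives a principal $G$-bundle $P$ with
$\fA=P\times_G\hh$. The connection of $\fA$ pulls back to
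$d+\ad\alpha$ for an invariant form $\alpha\in\Omega^1(P,\hh)$.

The form $F_1-d\alpha-\frac12[\alpha,\alpha]$ takes values in the
centre of $\hh$. It is closed, by the Bianchi identity and
$d_\nabla F=0$. Since $H^2(P,\R)=0$, it has an invariant primitive with
values in the centre. After adding this primitive to $\alpha$,
\[
 F_1=d\alpha+\tfrac12[\alpha,\alpha].
\]

By Lemma \ref{lem_family}(1), the pullback of $N$ to $P$ is
equivariantly isomorphic to the germ of $P\times\hh^*$. Regard the
elements of $\hh$ as linear functions on $\hh^*$. The shift of the
pulled back coupling by $-\alpha$ then satisfies the hypotheses of
Proposition \ref{prop_newton}. Shifts compose additively. So after an
equivariant change of fibre coordinates, the pulled back coupling has a
constant, $G$-invariant Poisson structure, and
\[
 \nabla=d+\{a,\cdot\},\qquad F=da+\tfrac12\{a,a\}
\]
for an invariant form $a\in\Omega^1(P,\mm)$. Let $X$ be the germ of
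$\hh^*$ with this Poisson structure.

For $\xi\in\fg$ with fundamental vector field $\xi_P$, put
$\mu_\xi=a(\xi_P)$. A function $f$ pulled back from $N$ satisfies
$\nabla_{\xi_P}f=0$ and $\xi_P(f)=-\xi\cdot f$. Hence
$\{\mu_\xi,\cdot\}$ is the action of $\xi$ on functions. The form $F$
is also pulled back from $S$, and the invariance of $a$ gives
$\mathcal L_{\xi_P}a=-\xi\cdot a$. Therefore
\[
 0=\iota_{\xi_P}F=\mathcal L_{\xi_P}a-d\mu_\xi+\{\mu_\xi,a\}=-d\mu_\xi ,
\]
where $d$ is the differential of $P$. So $\mu_\xi$ is a function on $X$
alone. It is equivariant in $\xi$ because $a$ is invariant. Thus $\mu$
is a moment map.

Finally, let $\theta$ be a principal connection on $P$. The minimal
coupling pulls back to the connection $d+\{\mu_\theta,\cdot\}$ and the
form $d\mu_\theta+\frac12\{\mu_\theta,\mu_\theta\}$. The form
$a-\mu_\theta$ is invariant and horizontal, so it descends to
$\lambda\in\Omega^1(S,\mm)$. The given coupling is the shift of the
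minimal coupling by $\lambda$.
\qed

\begin{cor}\label{cor_product}
Let $S$ be a compact simply connected leaf with nilpotent isotropy.
Near $S$, the structure is defined by a coupling
$(\sigma,d,\sum_jc_j\eta_j)$ on $S\times X$, where the $\eta_j$ are
closed two-forms on $S$ and the $c_j$ are holomorphic Casimir functions
of $(X,\sigma)$. If the structure is of symplectic type on a dense set,
then it is isomorphic near $S$ to the product of $(S,\omega)$ and
$(X,\sigma)$.
\end{cor}

\begin{proof}
The group $G$ is connected, since $P$ is connected and $S$ is simply
connected. Its Lie algebra acts on $\hh$ by inner, hence nilpotent,
derivations. As $G$ is compact, it acts trivially on $\hh$, and so on
$X$. Thus $\mu$ takes values in the Casimir functions and vanishes on
$[\fg,\fg]$. This gives the stated form of $\mu_R$.

In the last case $\sigma$ is generically non-degenerate. Its Casimir
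functions are then constant, and so $\mu=0$.
\end{proof}

\begin{example}
Let $X=\C^2$ with $\sigma=z\partial_z\wedge\partial_w$. The function
$iw$ is a moment map for the circle action rotating $z$. In the minimal
coupling with a circle bundle of real curvature form $R$, the type
change locus $\{z=0\}$ is foliated by the symplectic manifolds
$(S,\omega+\operatorname{Re}(w)R)$. If $[R]\ne0$, this is not a
product. The isotropy is solvable, so nilpotency cannot be weakened to
solvability in Corollary \ref{cor_product}.
\end{example}

\begin{example}
Take the product of the symplectic plane and the complex line. Divide
by $\Z^2$, acting by translations on the first factor and by powers of
$z\mapsto2z$ on the second. The leaf $\{z=0\}$ is a torus with infinite
holonomy. In a minimal coupling with $\sigma=0$, the identity component
of $G$ acts trivially, so the holonomy is finite. Hence the assumption
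on the fundamental group cannot be dropped from Theorem \ref{main2}.
\end{example}

\section{Leaves with semisimple isotropy}\label{sec_ss}

This section proves Theorem \ref{main3}. Throughout, $S$ is compact and
connected and $\hh$ is semisimple. By Theorem \ref{main1}, it suffices
to classify holomorphic couplings.

\begin{prop}\label{prop_ss}
Every holomorphic coupling over $S$ with isotropy $\hh$ is equivalent
to a coupling $(\sigma_{\rm lin},\nabla,R+c)$ on $\fA^*$, with $\nabla$
linear and $c\in\Omega^2(S,\CC)$ closed.
\end{prop}

\begin{proof}
Parallel transport trivialises the family of Poisson germs locally over
$S$. By Conn's theorem \cite{Co}, a holomorphic Poisson germ that
vanishes at the origin and has semisimple linear part is
holomorphically linearisable. So locally over $S$ there is a fibrewise
holomorphic vector field $\Xi$, vanishing on $S$, whose linear part is
the Euler field $\mathcal E$ and which satisfies
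$\mathcal L_\Xi\sigma=-\sigma$. These conditions are affine, so a
partition of unity on $S$ gives a global $\Xi$.

Identify $N$ with $\fA^*$ by Lemma \ref{lem_family}(1). As in
\cite{BLM}, the vector fields
\[
 \Xi_t(z)=t^{-1}\Xi(tz),\qquad Y_t=t^{-1}(\Xi_t-\mathcal E)
\]
are smooth up to $t=0$ and satisfy $\dot\Xi_t+[Y_t,\Xi_t]=0$. The flow
of $Y_t$ is fibrewise holomorphic, and at time one it pulls $\Xi$ back
to $\mathcal E$. After this change of coordinates,
$\sigma=\sigma_{\rm lin}$.

Write $\nabla=\nabla^0+W$, where $\nabla^0$ is the linear part. The
values of $W$ are Poisson vector fields. Such a vector field $Y$
defines a cocycle $e\mapsto Y(e)$ of $\hh$ with values in holomorphic
germs. Let $(e_j)$ be an orthonormal basis of a compact real form of
$\hh$, and put $\Delta=\sum_j\{e_j,\{e_j,\cdot\}\}$. By Whitehead's
lemma in each degree, $Y$ is formally the Hamiltonian vector field of
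\[
 -\Delta^{-1}\sum_j\{e_j,Y(e_j)\},
\]
where $\Delta$ is inverted on the non-trivial isotypic components.

The eigenvalues of $\Delta$ on these components are bounded away from
zero. So $\Delta^{-1}$ is bounded on the square integrable holomorphic
functions on a ball invariant under the compact form. The Hamiltonian
thus converges and depends smoothly on parameters. Hence
$W=\{\lambda,\cdot\}$ with $\lambda\in\Omega^1(S,\mm^2)$, and the shift
by $-\lambda$ makes $\nabla$ linear.

Now \eqref{eq_structure} and the Bianchi identity show that $c=F-R$
takes values in $\CC$ and is closed.
\end{proof}

\begin{lemma}\label{lem_formal}
A closed form $c\in\Omega^2(S,\CC)$ is exact if all its homogeneous
components are exact.
\end{lemma}

\begin{proof}
Inner automorphisms act trivially on Casimir functions, and the group of
outer automorphisms of $\hh$ is finite. So $\CC$, with its flat
connection, is trivial on a finite regular cover $\hat S$ of $S$. There
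$c$ is a holomorphic family of ordinary closed two-forms, indexed by a
ball in $\hh^*$. By assumption the Taylor series of its harmonic part
vanishes, so this part is zero. Hence $c=d(hc)$, where $h$ is the
homotopy operator of a metric pulled back from $S$. The form $hc$ takes
values in $\CC$ and descends to $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Two compatible linear connections differ by $\ad\lambda$ with
$\lambda\in\Omega^1(S,\fA)$, and the shift by $\lambda$ leaves $c$
unchanged. The shift by $\lambda\in\Omega^1(S,\CC)$ leaves $\nabla$
unchanged and adds $d_\nabla\lambda$ to $c$. So the map in the theorem
is well defined. It is surjective by Proposition \ref{prop_ss}.

Suppose that $(\fA,c)$ and $(\fA',c')$ define equivalent couplings. The
linear part of the isomorphism of families is an isomorphism of bundles
of Lie algebras. Use it to identify $\fA'$ with $\fA$, and take the
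same connection $\nabla$ for both. There remains a fibrewise Poisson
automorphism $\Psi$, tangent to the identity, that carries one coupling
to a shift of the other.

Pass to Taylor series along $S$. The logarithm of $\Psi^*$ is a formal
Poisson vector field. So $\Psi^*=\exp\{u,\cdot\}$ for a formal function
$u$ of order at least two, by Whitehead's lemma. Under
$\exp t\{u,\cdot\}$, a coupling $(\nabla_t,F_t)$ varies by
\[
 \dot\nabla_t=-\{d_{\nabla_t}u,\cdot\},\qquad
 \dot F_t=\{u,F_t\}=-d_{\nabla_t}^2u .
\]
This is the infinitesimal shift by $-d_{\nabla_t}u$. Hence $\Psi$ acts
on the coupling by a formal shift, and $(\nabla,R+c')$ is the shift of
$(\nabla,R+c)$ by a formal one-form $\lambda$.

Since the two connections agree, $\lambda$ takes values in formal
Casimir functions, and $c'-c=d_\nabla\lambda$. Thus every homogeneous
component of $c'-c$ is exact, and $[c']=[c]$ by Lemma
\ref{lem_formal}. The same lemma gives the last assertion of the
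theorem.
\end{proof}

If $S$ is simply connected, then $H^2(S,\CC)$ is the space of
$\Int(\hh)$-invariant holomorphic germs
$(\hh^*,0)\to(H^2(S,\C),0)$. Together with $\fA$, and up to the finite
group of outer automorphisms, one such germ thus determines the
generalised complex structure near the leaf.

\begin{thebibliography}{99}

\bibitem{AB} M.~Abouzaid and M.~Boyarchenko, \emph{Local structure of
generalized complex manifolds}, J. Symplectic Geom. \textbf{4} (2006).

\bibitem{Ba13} M.~Bailey, \emph{Local classification of generalized
complex structures}, J. Differential Geom. \textbf{95} (2013).

\bibitem{Ba14} M.~Bailey, \emph{Symplectic foliations and generalized
complex structures}, Canad. J. Math. \textbf{66} (2014).

\bibitem{BCL1} M.~Bailey, G.~R. Cavalcanti and J.~L. van der Leer
Dur\'an, \emph{Blow-ups in generalized complex geometry}, Trans. Amer.
Math. Soc. \textbf{371} (2019).

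\bibitem{BCL2} M.~Bailey, G.~R. Cavalcanti and J.~L. van der Leer
Dur\'an, \emph{A neighbourhood theorem for submanifolds in generalized
complex geometry}, arXiv preprint (2019).

\bibitem{BG17} M.~Bailey and M.~Gualtieri, \emph{Local analytic
geometry of generalized complex structures}, Bull. Lond. Math. Soc.
\textbf{49} (2017).

\bibitem{BG16} M.~Bailey and M.~Gualtieri, \emph{Integration of
generalized complex structures}, arXiv:1611.03850.

\bibitem{BGZ} F.~Bischoff, M.~Gualtieri and M.~Zabzine, \emph{Morita
equivalence and the generalized K\"ahler potential}, J. Differential
Geom. \textbf{121} (2022).

\bibitem{BLM} H.~Bursztyn, H.~Lima and E.~Meinrenken, \emph{Splitting
theorems for Poisson and related structures}, J. Reine Angew. Math.
\textbf{754} (2019).

\bibitem{Co} J.~F. Conn, \emph{Normal forms for analytic Poisson
structures}, Ann. of Math. \textbf{119} (1984).

\bibitem{CM} M.~Crainic and I.~M\u arcu\c t, \emph{A normal form
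theorem around symplectic leaves}, J. Differential Geom. \textbf{92}
(2012).

\bibitem{FM} P.~Frejlich and I.~M\u arcu\c t, \emph{On dual pairs in
Dirac geometry}, Math. Z. \textbf{289} (2018).

\bibitem{Gu} M.~Gualtieri, \emph{Generalized complex geometry}, Ann. of
Math. \textbf{174} (2011).

\bibitem{HJ} M.~Heuer and M.~Jotz Lean, \emph{Linear generalised
complex structures}, arXiv preprint (2020).

\bibitem{Hi} N.~Hitchin, \emph{Generalized Calabi--Yau manifolds},
Q. J. Math. \textbf{54} (2003).

\bibitem{LR} C.~Laurent-Gengoux and L.~Ryvkin, \emph{The neighborhood
of a singular leaf}, J. \'Ec. polytech. Math. \textbf{8} (2021).

\bibitem{Ni} L.~Nirenberg, \emph{A complex Frobenius theorem}, Seminars
on Analytic Functions I, Princeton, 1957.

\bibitem{St} S.~Sternberg, \emph{Minimal coupling and the symplectic
mechanics of a classical particle in the presence of a Yang--Mills
field}, Proc. Nat. Acad. Sci. U.S.A. \textbf{74} (1977).

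\bibitem{Vo} Yu.~Vorobjev, \emph{Coupling tensors and Poisson geometry
near a single symplectic leaf}, Banach Center Publ. \textbf{54} (2001).

\bibitem{We} A.~Weinstein, \emph{Poisson geometry of the principal
series and nonlinearizable structures}, J. Differential Geom.
\textbf{25} (1987).

\bibitem{Zu} N.~T. Zung, \emph{Levi decomposition of analytic Poisson
structures and Lie algebroids}, Topology \textbf{42} (2003).

\end{thebibliography}

\end{document}
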